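\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the lower Wegner estimate]{A short proof of the lower
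Wegner estimate for continuum random Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gebert's lower Wegner estimate for alloy-type random
Schr\"odinger operators on $\R^d$, and hence of the strict positivity of their
density of states. The known proof rests on an upper bound for the averaged
spectral shift function of a change of boundary conditions. We replace this
bound by a deterministic observation: one compactly supported approximate
eigenfunction forces an eigenvalue crossing, whatever the potential is
elsewhere. The estimate follows on the whole almost sure spectrum apart from a
discrete set of band edges. This covers all energies in the original statement
except for a degenerate case of touching bands, in which we show that statement
to be false. By a separate elementary argument we also reprove Gebert's bounds
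on the spectral shift function.
\end{abstract}

\maketitle

\section{Introduction and results}

Wegner \cite{Weg} argued that the \emph{density of states} (DOS) of the
Anderson model on $\Z^d$ neither diverges nor vanishes inside the spectrum. His
upper bound has become a standard tool, and for continuum operators it is known
in optimal form \cite{CH94,CHK07a}. The lower bound was made rigorous on the
lattice by Jeske \cite{Jes} and by Hislop and M\"uller \cite{HM}. For
alloy-type operators on $\R^d$ it was proved by Dietlein, Gebert, Hislop, Klein
and M\"uller \cite{DGHKM} in the region of complete localisation. Gebert
\cite{Geb} then removed the localisation hypothesis. We know of no other proof
of his theorem.

The proofs in \cite{HM,DGHKM,Geb} have two steps. First, following Wegner, all
coupling constants in a cube of fixed side length $l$ are raised
simultaneously. This bounds the DOS at $E$ from below in terms of the number of
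eigenvalues which cross $E$ in the process. Second, this number is shown to be
positive. To this end the cube is cut out by Dirichlet--Neumann bracketing, and
a main term of order $l^d$ is compared with an error of order $l^{d-1}$. In the
continuum the error is a spectral shift function which, for $d\ge2$, has no
deterministic bound uniform in the volume \cite{Kir}. Estimating its
expectation takes up most of \cite{Geb}. It involves mixed boundary conditions,
Schatten quasi-norms, Combes--Thomas estimates and the weak-$L^1$ resolvent
bounds of \cite{AENSS}.

In this paper we keep the first step and replace the second. A single crossing
is enough, and a single crossing can be found without cutting anything out. If
the couplings in the cube are nearly constant, then the cube carries an
approximate eigenfunction. This function is a trial vector for the
Birman--Schwinger operator of the \emph{whole} system, which must therefore
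have a large eigenvalue. That eigenvalue is the required crossing, see
Lemma~\ref{lem:cross}. The argument needs no bracketing, no decay of resolvents
and no upper bound on a spectral shift function or on the DOS. The complete
proof is Section~\ref{sec:lower}.

The bounds on the spectral shift function in \cite{Geb} are thus not needed for
the lower Wegner estimate. As they are of interest in themselves, we give a
short proof of them in Section~\ref{sec:ssf}.

\subsection{The model}
Let $d\in\N$. On $L^2(\R^d)$ we study the operator
\begin{equation}
H:=H_0+V,\qquad V:=\sum_{k\in\Z^d}\omega_ku_k,
\end{equation}
under the hypotheses of \cite{Geb}:
\begin{itemize}
\item[(K)] $H_0=-\Delta+V_0\ge0$, where $V_0\in L^\infty(\R^d)$ is real,
non-random and $\Z^d$-periodic.
\item[(V1)] The $\omega_k$ are independent and have a common bounded Lebesgue
density $\rho$ which vanishes outside $[0,1]$.
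\item[(V2)] $u_k=u(\,\cdot-k)$, where $u\ge0$ is bounded and compactly
supported, and there are constants $C_\pm$ with
\[
0<C_-\le U:=\sum_{k\in\Z^d}u_k\le C_+<\infty .
\]
\end{itemize}
We write $\Sigma$ for the almost sure spectrum of $H$ and put
$\Sigma_0:=\sigma(H_0)$. For a bounded open set $G$, the operator $H_G$ is $H$
on $L^2(G)$ with Dirichlet boundary conditions. Potentials are restricted to
$G$ without change of notation. Let $\Lambda_L(x):=x+(-L/2,L/2)^d$,
$\Lambda_L:=\Lambda_L(0)$ and $H_L:=H_{\Lambda_L}$. Lebesgue measure is denoted
by $|\cdot|$ and indicator functions by $\id$. The integrated density of states
is
\begin{equation}\label{eq:ids}
N(E)=\lim_{L\to\infty}L^{-d}\,\E\big[\Tr\id_{(-\infty,E]}(H_L)\big].
\end{equation}
It is locally Lipschitz continuous \cite{CH94,CHK07a}, and its derivative $n$
is the DOS.

\subsection{Lower Wegner estimate and positivity of the DOS}
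The lower bound requires one more hypothesis, again as in \cite{Geb}:
\begin{itemize}
\item[(V1')] $\rho\ge\rho_-$ almost everywhere on $[0,1]$, for some
$\rho_->0$.
\end{itemize}
Our argument works on the set of energies
\begin{equation}
\Sigma_*:=\bigcup_{0<\tau<1}\sigma(H_0+\tau U).
\end{equation}
To compare it with the set used in \cite{Geb}, we call an energy $E$
\emph{exceptional} if $U=C_-$ almost everywhere and, in addition, $(E-C_-,E)$
is a connected component of $\R\setminus\Sigma_0$. So exceptional energies
exist only if $U$ is constant and $H_0$ has a gap whose length is exactly this
constant.

\begin{theorem}\label{th:lower}
Suppose that \textup{(K)}, \textup{(V1)}, \textup{(V1')} and \textup{(V2)}
hold. For every compact interval $I\subset\Sigma_*$ there are $c_I,L_0>0$ such
that
\begin{equation}\label{eq:lower}
\E\big[\Tr\id_{[E_1,E_2]}(H_L)\big]\ge c_I\,(E_2-E_1)\,|\Lambda_L|
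\end{equation}
whenever $[E_1,E_2]\subset I$ and $L>L_0$. The set $\Sigma_*$ contains every
non-exceptional point of the interior $\Int(\Sigma_0+[0,C_-])$.
\end{theorem}

Dividing by $|\Lambda_L|$ and using \eqref{eq:ids}, we obtain

\begin{corollary}\label{cor:dos}
In the situation of Theorem~\ref{th:lower} one has
$\essinf_{E\in I}n(E)\ge c_I>0$.
\end{corollary}

\begin{remarks}
(i) In \cite[Thm.~1.1]{Geb} the estimate \eqref{eq:lower} is stated for all
compact intervals in $\Int(\Sigma_0+[0,C_-])$, with exceptional energies
allowed. Their exclusion is the only respect in which Theorem~\ref{th:lower}
asserts less, and it cannot be dropped: Example~\ref{ex:touch} satisfies all
the hypotheses, but \eqref{eq:lower} fails at an exceptional energy.

(ii) Otherwise Theorem~\ref{th:lower} asserts more. By Lemma~\ref{lem:edges},
the set $\Sigma\setminus\Sigma_*$ is always discrete. In contrast,
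$\Sigma_0+[0,C_-]$ may miss whole intervals of $\Sigma$ if $U$ is not constant.

(iii) The averaging in Section~\ref{sub:average} is Wegner's \cite{Weg}, in the
blockwise form of \cite{HM,DGHKM}, and formula \eqref{eq:BS} plays the same
role in \cite{DGHKM}. The description of eigenvalue crossings by the
Birman--Schwinger operator is classical, see e.g.\ \cite{DH}. In
\cite[App.~D]{AENSS} and \cite{Geb} it serves to bound the number of crossings
from above. The new point here is to use it, with a local trial vector, for a
bound from below.
\end{remarks}

\subsection{Bounds on the spectral shift function}
For self-adjoint operators $A,B$ which are bounded below and have compact
resolvent, the spectral shift function (SSF) is
\[
\xi(E,A,B):=\Tr\id_{(-\infty,E]}(A)-\Tr\id_{(-\infty,E]}(B).
\]
Let $l\ge1$, $x_0\in\R^d$ and $\Gamma:=\partial\Lambda_l(x_0)$. We consider two
kinds of domains:
\begin{itemize}
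\item[(i)] $G=\Lambda_L\setminus\overline{\Lambda_l(x_0)}$, where
$\Lambda_l(x_0)\subset\Lambda_L$ and $\dist(\Gamma,\partial\Lambda_L)\ge1$;
\item[(ii)] $G=\Lambda_l(x_0)$.
\end{itemize}
In both cases $H_G^N$ denotes $H$ on $L^2(G)$ with Neumann conditions on
$\Gamma$ and Dirichlet conditions on $\partial G\setminus\Gamma$. Its form
domain consists of the functions in $H^1(G)$ whose trace vanishes on
$\partial G\setminus\Gamma$. The next result is \cite[Thm.~1.4]{Geb}.

\begin{theorem}\label{th:bc}
Suppose that \textup{(K)}, \textup{(V1)} and \textup{(V2)} hold. For every
compact interval $I\subset\R$ there is a constant $C$, independent of $l$, $L$
and $x_0$, such that in both cases
\begin{equation}
\sup_{E\in I}\E\big[|\xi(E,H_G^N,H_G)|\big]\le C\,l^{d-1}.
\end{equation}
\end{theorem}

We deduce it from a bound for potentials. Given a non-empty bounded set
$S\subset\R^d$, put $\theta_S(x):=e^{-\dist(x,S)}$.

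\begin{theorem}\label{th:pot}
Suppose that \textup{(K)}, \textup{(V1)} and \textup{(V2)} hold. For every
compact interval $I\subset\R$ and every $T>0$ there is a constant $C$ such that
\begin{equation}
\sup_{E\in I}\E\big[|\xi(E,H_G,H_G+W)|\big]\le C\int_{\R^d}\theta_S^2\dd x
\end{equation}
for all bounded open $G$, all non-empty bounded $S$ and all non-random real
potentials $W$ with $|W|\le T\theta_S^2$.
\end{theorem}

\begin{remarks}
(i) Taking $G=\Lambda_L$ and a ball $S\supset\supp W$ gives
\cite[Thm.~1.7]{Geb}. The operator $H_L$ lies between its Neumann and its
Dirichlet decoupling along $\Gamma$, so adding the two cases of
Theorem~\ref{th:bc} gives \cite[Cor.~1.5]{Geb}.

(ii) The idea of bounding an averaged SSF by a Wegner estimate and formula
\eqref{eq:BS} is due to Combes, Hislop and Klopp \cite{CHK07b}, who treated the
variation of one uniformly distributed coupling. Our local Wegner estimate,
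Lemma~\ref{lem:local}, is a weighted variant of the arguments of Combes and
Hislop \cite{CH94,CH20}.

(iii) Comparing Neumann and Dirichlet counting functions by a partition of
unity is also a known device, see \cite{DIM}. There the localisation error
leads to a shift of the energy. We keep it as a potential supported near
$\Gamma$.
\end{remarks}

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

\subsection{An approximate eigenfunction forces a crossing}\label{sub:cross}
Let $A$ be self-adjoint and bounded below, with compact resolvent, and let
$W\ge0$ be a bounded operator. By analytic perturbation theory
\cite[Thm.~VII.3.9]{Kato}, the operator $A+tW$ has an orthonormal basis of
eigenvectors $\psi_m(t)$ with eigenvalues $\lambda_m(t)$, all real-analytic in
$t$. The Feynman--Hellmann formula reads
$\lambda_m'=\langle\psi_m,W\psi_m\rangle\ge0$. Hence, for a bounded Borel set
$J\subset\R$, we have
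$\Tr(W\id_J(A+tW))=\sum_m\lambda_m'(t)\id_J(\lambda_m(t))$. Integration over
$t\in[-\delta,\delta]$ gives the Birman--Solomyak formula \cite{BS}
\begin{equation}\label{eq:BS}
\begin{split}
\int_{-\delta}^{\delta}\Tr\big(W\id_J(A+tW)\big)\dd t
&=\sum_m\big|J\cap\lambda_m([-\delta,\delta])\big|\\
&=\int_J\xi(E,A-\delta W,A+\delta W)\dd E .
\end{split}
\end{equation}
In this section only the first equality is used.

\begin{lemma}\label{lem:cross}
Let $\delta>0$ and let $\varphi$ be in the domain of $A$. Suppose that for each
$E\in J$ there is a vector $f$ with
\begin{equation}\label{eq:hyp}
(A-E)\varphi=W^{1/2}f\qquad\text{and}\qquad\|f\|<\delta\,\|W^{1/2}\varphi\|.
\end{equation}
Then
\[
\int_{-\delta}^{\delta}\Tr\big(W\id_J(A+tW)\big)\dd t\ge|J|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:BS} it suffices to show that each $E\in J$ is an eigenvalue of
$A+tW$ for some $|t|<\delta$. If $E\in\sigma(A)$, take $t=0$. Otherwise
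$K:=W^{1/2}(A-E)^{-1}W^{1/2}$ is compact and self-adjoint, and
$Kf=W^{1/2}\varphi$ shows that $\|K\|>1/\delta$. Thus $Kg=-g/t$ for some
$g\neq0$ and some real $t$ with $0<|t|<\delta$. The vector
$\psi:=(A-E)^{-1}W^{1/2}g$ satisfies $W^{1/2}\psi=-g/t\ne0$, and therefore
$(A+tW-E)\psi=W^{1/2}g-W^{1/2}g=0$.
\end{proof}

\subsection{Averaging over a block of couplings}\label{sub:average}
Fix $E_0\in\Sigma_*$ and $\tau\in(0,1)$ with $E_0\in\sigma(H_0+\tau U)$. Put
\[
\delta:=\tfrac12\min\{\tau,1-\tau\},\qquad
\eta:=\frac{\delta\,C_-}{3+C_+}<\delta .
\]
Since $C_c^\infty(\R^d)$ is a core for $H_0+\tau U$, Weyl's criterion provides
$\varphi\in C_c^\infty(\R^d)$ with
\begin{equation}\label{eq:weyl}
\|\varphi\|=1,\qquad\|(H_0+\tau U-E_0)\varphi\|\le\eta .
\end{equation}
Choose an odd integer $l$ so large that $\Lambda_l$ contains $\supp\varphi$ and
every $k\in\Z^d$ for which $\supp u_k$ meets $\supp\varphi$.

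Let $L\ge l$ and let $J\subset[E_0-\eta,E_0+\eta]$ be a Borel set. There are at
least $(L/(3l))^d$ points $j\in l\Z^d$ with $\Lambda_l(j)\subset\Lambda_L$. For
each of them define
\[
B_j:=\Lambda_l(j)\cap\Z^d,\qquad W_j:=\sum_{k\in B_j}u_k,\qquad
\varphi_j:=\varphi(\,\cdot-j).
\]
The blocks $B_j$ are disjoint and have $l^d$ elements. Moreover,
$\varphi_j\in C_c^\infty(\Lambda_L)$, and $W_j=U\ge C_-$ on $\supp\varphi_j$.

We fix $j$ and arbitrary values of the couplings outside $B_j$, and regard
\[
F_j:=\Tr\big(W_j\id_J(H_L)\big)\ge0
\]
as a function of $y=(\omega_k)_{k\in B_j}$. Suppose that $y$ lies in
$Y:=[\tau-\eta,\tau+\eta]^{B_j}$ and that $E\in J$. The function
\[
(H_L-E)\varphi_j=(H_0+\tau U-E_0)\varphi_j+(E_0-E)\varphi_j
+\sum_{k\in B_j}(\omega_k-\tau)u_k\varphi_j
\]
vanishes outside $\supp\varphi_j$. By \eqref{eq:weyl} and periodicity, its norm
is at most $(2+C_+)\eta<\delta C_-$. Hence $f:=U^{-1/2}(H_L-E)\varphi_j$
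satisfies
\[
(H_L-E)\varphi_j=W_j^{1/2}f,\qquad
\|f\|<\delta\,C_-^{1/2}\le\delta\,\|W_j^{1/2}\varphi_j\| ,
\]
which is \eqref{eq:hyp}. Adding $tW_j$ to $H_L$ amounts to replacing $y$ by
$y+t\mathbf e$, where $\mathbf e:=(1,\dots,1)$. So Lemma~\ref{lem:cross} yields
\begin{equation}\label{eq:line}
\int_{-\delta}^{\delta}F_j(y+t\mathbf e)\dd t\ge|J|
\qquad\text{for all }y\in Y .
\end{equation}
Since $Y+t\mathbf e\subset[0,1]^{B_j}$ for $|t|\le\delta$, it follows that
\[
\int_{[0,1]^{B_j}}F_j(y)\dd y
\ge\frac1{2\delta}\int_{-\delta}^{\delta}\int_YF_j(y+t\mathbf e)\dd y\dd t
\ge\frac{(2\eta)^{l^d}}{2\delta}\,|J| .
\]
This holds for all values of the other couplings, so (V1') and independence
give $\E[F_j]\ge(2\eta\rho_-)^{l^d}|J|/(2\delta)$. We sum over $j$ and use
$\sum_jW_j\le C_+$ to obtain
\begin{equation}\label{eq:local-lower}
\E\big[\Tr\id_J(H_L)\big]\ge\frac1{C_+}\sum_j\E[F_j]
\ge\frac{(2\eta\rho_-)^{l^d}}{2\delta\,C_+(3l)^d}\,|J|\,|\Lambda_L| .
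\end{equation}

The numbers $\delta,\eta,l$ depend on $E_0$ but not on $J$ or $L$. Finitely
many of the intervals $(E_0-\eta,E_0+\eta)$ with $E_0\in I$ cover $I$. Split
$[E_1,E_2]$ into disjoint Borel sets, each contained in one of these intervals,
and add the bounds \eqref{eq:local-lower}. This proves \eqref{eq:lower}, with
$c_I$ the smallest of the finitely many constants and $L_0$ the largest of the
lengths $l$.

\subsection{The range of energies}
It remains to prove the last sentence of the theorem. By Floquet theory
\cite[Sec.~XIII.16]{RS}, $\sigma(H_0+tU)$ is the set of all eigenvalues of
$H_0+tU$ on the unit cube with quasi-periodic boundary conditions, as the
quasi-momentum varies. Given $e\in\Sigma_0$, we may thus fix a quasi-momentum
and an analytic eigenvalue branch $\lambda(t)\in\sigma(H_0+tU)$, with
normalised eigenfunction $\psi(t)$, such that $\lambda(0)=e$. Then
$(e,\lambda(1))\subset\Sigma_*$ by continuity, and
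\begin{equation}\label{eq:speed}
\lambda(1)-e=\int_0^1\langle\psi(t),U\psi(t)\rangle\dd t\ge C_- .
\end{equation}
Hence $\Sigma_0+(0,C_-)\subset\Sigma_*$.

Only a borderline case is left, namely $E\in\Int(\Sigma_0+[0,C_-])$ with
$(E-C_-,E)\cap\Sigma_0=\varnothing$. For all small $\eps>0$ we have
$E\pm\eps\in\Sigma_0+[0,C_-]$, so $\Sigma_0$ meets both $[E,E+\eps]$ and
$[E-C_--\eps,E-C_-]$. As $\Sigma_0$ is closed, it contains $E$ and $e:=E-C_-$.
If $E$ is not exceptional, we must therefore have $U>C_-$ on a set of positive
measure. By unique continuation \cite{dFG,JK}, a non-zero $H^2_{\mathrm{loc}}$
solution of a Schr\"odinger equation with bounded potential on a connected open
set vanishes only on a null set. So the inequality in \eqref{eq:speed} is
strict, and $E\in(e,\lambda(1))\subset\Sigma_*$. \qed

\section{Proof of Theorem \ref{th:pot} and Theorem \ref{th:bc}}\label{sec:ssf}

Besides \eqref{eq:BS} we use two standard facts. The first is the Poincar\'e
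inequality on an open cube $Q$ of side length $h$,
\begin{equation}\label{eq:poincare}
\int_Q|g|^2\dd x\le h^{-d}\Big|\int_Qg\dd x\Big|^2
+\frac{h^2}{\pi^2}\int_Q|\nabla g|^2\dd x,\qquad g\in H^1(Q).
\end{equation}
The second is spectral averaging \cite[Cor.~4.2]{CH94}, as stated in
\cite[Sec.~3]{CGK}: if $A$ is self-adjoint, $W\ge0$ is bounded and $J$ is a
bounded interval, then for every vector $g$
\begin{equation}\label{eq:sa}
\int\rho(s)\,\big\|\id_J(A+sW)W^{1/2}g\big\|^2\dd s
\le\|\rho\|_\infty\,|J|\,\|g\|^2 .
\end{equation}

\subsection{A local Wegner estimate}
We abbreviate $\theta:=\theta_S$. This function is Lipschitz continuous, with
$0<\theta\le1$ and $|\nabla\theta|\le\theta$.

\begin{lemma}\label{lem:local}
Given $E_+\in\R$ and $T>0$, there is a constant $C$ such that
\[
\E\big[\Tr\big(\theta^2\id_J(H_G+t\theta^2)\big)\big]
\le C\,|J|\int_{\R^d}\theta^2\dd x
\]
for all bounded open $G$, all non-empty bounded $S$, all $|t|\le T$ and all
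bounded intervals $J\subset(-\infty,E_+]$.
\end{lemma}

\begin{proof}
Put $M:=|E_+|+\|V_0\|_\infty+T+1$ and $P:=\id_J(H_G+t\theta^2)$. Let
$\psi\in H_0^1(G)$ be an eigenfunction of $H_G+t\theta^2$ with eigenvalue
$\lambda\in J$. Testing the eigenvalue equation with $\theta^2\psi$ and using
$V\ge0$, we find
\[
\|\nabla(\theta\psi)\|^2
=\big\langle\theta\psi,(\lambda-V_0-V-t\theta^2)\theta\psi\big\rangle
+\|\psi\nabla\theta\|^2\le M\|\theta\psi\|^2 .
\]
Extend $\theta\psi$ by zero, tile $\R^d$ by cubes $Q$ of side length
$h:=M^{-1/2}\le1$ and sum \eqref{eq:poincare} over the tiles. The gradient term
is at most $\pi^{-2}\|\theta\psi\|^2$, so
\[
\|\theta\psi\|^2\le2h^{-d}\sum_Q|\langle f_Q,\psi\rangle|^2,
\qquad f_Q:=\theta\,\id_{Q\cap G}.
\]
Summation over an orthonormal eigenbasis of the range of $P$ gives
\begin{equation}\label{eq:trace}
\Tr(\theta^2P)\le2h^{-d}\sum_Q\|Pf_Q\|^2 .
\end{equation}
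Now write $f_Q=\sum_ku_k^{1/2}g_k$ with the non-random vectors
$g_k:=u_k^{1/2}U^{-1}f_Q$. At most $\kappa$ of them are non-zero, where
$\kappa$ depends only on $\supp u$, and $\sum_k\|g_k\|^2\le\|f_Q\|^2/C_-$. We
use the Cauchy--Schwarz inequality and then apply \eqref{eq:sa} to the variable
$\omega_k$ in the $k$-th term:
\[
\E\big[\|Pf_Q\|^2\big]\le\kappa\sum_k\E\big[\|Pu_k^{1/2}g_k\|^2\big]
\le\frac{\kappa\|\rho\|_\infty}{C_-}\,|J|\,\|f_Q\|^2 .
\]
The lemma follows from \eqref{eq:trace} and
$\sum_Q\|f_Q\|^2\le\int\theta^2\dd x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pot}]
Both $H_G$ and $H_G+W$ lie between $H_G-T\theta^2$ and $H_G+T\theta^2$. Hence
\[
|\xi(E,H_G,H_G+W)|\le\zeta(E):=\xi(E,H_G-T\theta^2,H_G+T\theta^2).
\]
Let $E\in I$ and $0<\eps\le1$. By \eqref{eq:BS} and Lemma~\ref{lem:local} with
$E_+=\max I+1$,
\begin{align*}
\E\Big[\frac1\eps\int_E^{E+\eps}\zeta(E')\dd E'\Big]
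&=\frac1\eps\int_{-T}^T
\E\big[\Tr\big(\theta^2\id_{[E,E+\eps]}(H_G+t\theta^2)\big)\big]\dd t\\
&\le2TC\int_{\R^d}\theta^2\dd x .
\end{align*}
The function $\zeta$ is non-negative and right-continuous. Letting
$\eps\searrow0$, Fatou's lemma gives the same bound for $\E[\zeta(E)]$, at
every $E\in I$.
\end{proof}

\subsection{Replacing the boundary condition by a potential}
Let $G$ and $\Gamma$ be as in Theorem~\ref{th:bc}, and define
\[
\alpha:=\pi\min\{\dist(\,\cdot\,,\Gamma),\tfrac12\},\qquad
\chi_1:=\sin\alpha,\qquad\chi_2:=\cos\alpha,\qquad w:=|\nabla\alpha|^2\le\pi^2.
\]
Then $\chi_1$ vanishes on $\Gamma$, while $\chi_2$ and $w$ vanish almost
everywhere outside the layer $\{\dist(\,\cdot\,,\Gamma)<\frac12\}$.

\begin{lemma}\label{lem:ims}
There is a constant $C$, depending only on $d$, $I$ and $\|V_0\|_\infty$, such
that for all $E\in I$ and all values of the couplings in $[0,1]$
\[
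0\le\xi(E,H_G^N,H_G)\le\xi(E,H_G-w,H_G)+C\,l^{d-1}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $H_G^N\le H_G$. For $g\in H^1(G)$ let
\[
q(g):=\|\nabla g\|^2+\langle g,(V_0+V-E)g\rangle,\qquad
q_w(g):=q(g)-\langle g,wg\rangle .
\]
From $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_1|^2+|\nabla\chi_2|^2=w$ we get the
IMS localisation formula
\begin{equation}\label{eq:ims}
q(f)=q_w(\chi_1f)+q_w(\chi_2f),\qquad f\in H^1(G).
\end{equation}

Put $M:=\max_{E\in I}|E|+\|V_0\|_\infty+\pi^2+1$ and
$h:=l/\lceil lM^{1/2}\rceil$, so that
$\frac12M^{-1/2}\le h\le M^{-1/2}<\frac12$. Subdivide $\Lambda_l(x_0)$ into
cubes of side length $h$ and extend this tiling to $\R^d$. Let $\mathcal Q$ be
the set of open tiles which meet $\{x\in G:\dist(x,\Gamma)<\frac12\}$. These
tiles do not meet $\Gamma$, and their points have distance less than $1$ from
$\Gamma$ in the maximum norm. Hence $\#\mathcal Q\le Cl^{d-1}$, and each of
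them is contained in $G$. In case (i) the latter uses
$\Lambda_{l+2}(x_0)\subset\Lambda_L$.

Let $X$ be the range of $\id_{(-\infty,E]}(H_G^N)$ and
\[
X_0:=\Big\{f\in X:\int_Q\chi_2f\dd x=0\text{ for all }Q\in\mathcal Q\Big\}.
\]
For $f\in X_0$, inequality \eqref{eq:poincare} gives
$\|\nabla(\chi_2f)\|^2\ge M\|\chi_2f\|^2$ and thus
$q_w(\chi_2f)\ge\|\chi_2f\|^2$. Since $q(f)\le0$, we conclude from
\eqref{eq:ims} that
\[
q_w(\chi_1f)\le-\|\chi_2f\|^2 .
\]
In particular, $\chi_1f=0$ implies $\chi_2f=0$ and so $f=0$. Therefore
$\chi_1X_0$ is a subspace of $H_0^1(G)$ of dimension at least
$\dim X-\#\mathcal Q$, on which $q_w\le0$. By the min-max principle, $H_G-w$
has at least $\dim X-\#\mathcal Q$ eigenvalues in $(-\infty,E]$. This is the
second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bc}]
We have $0\le w\le3\pi^2\theta_\Gamma^2$. Since $l\ge1$, the set $\Gamma$ is
covered by $O(l^{d-1})$ unit balls, and so
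$\int\theta_\Gamma^2\dd x=O(l^{d-1})$. Now take expectations in
Lemma~\ref{lem:ims} and apply Theorem~\ref{th:pot} with $S=\Gamma$ and $W=-w$.
\end{proof}

\appendix

\section{Band edges and exceptional energies}

This appendix describes the energies which Theorem~\ref{th:lower} leaves out.
It is not used in the proofs above. Let $[a_m(t),b_m(t)]$, $m\in\N$, be the
Floquet bands of $H_0+tU$. The description of $\Sigma$ in terms of these bands
is known, see \cite{KSS}, and we include a proof of the part we need.

\begin{lemma}\label{lem:edges}
One has $\Sigma_*=\bigcup_m(a_m(0),b_m(1))$ and
$\Sigma\subset\bigcup_m[a_m(0),b_m(1)]$. In particular, every bounded interval
contains only finitely many points of $\Sigma\setminus\Sigma_*$.
\end{lemma}

\begin{proof}
By the min-max principle and (V2), the functions $a_m$ and $b_m$ are continuous
and strictly increasing. This gives the formula for $\Sigma_*$. It also shows
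that an energy $E\notin\bigcup_m[a_m(0),b_m(1)]$ lies in the resolvent set of
$H_0+tU$ for all $t\in[0,1]$. For such $E$ the self-adjoint operator
$A:=U^{-1/2}(H_0+\frac12U-E)U^{-1/2}$ has no spectrum in $[-\frac12,\frac12]$.
Since $|V/U-\frac12|\le\frac12$, the operator
\[
U^{-1/2}(H-E)U^{-1/2}=A+\big(V/U-\tfrac12\big)
\]
is invertible, and $E\notin\Sigma$. The last claim follows from
$a_m(0)\to\infty$.
\end{proof}

\begin{example}\label{ex:touch}
We show that \eqref{eq:lower} can fail at an exceptional energy. Let $v$ be the
$1$-periodic function which equals $0$ on $[0,\frac12)$ and $g>0$ on
$[\frac12,1)$. Let $[\alpha,\beta]$ be the first band of the Hill operator
$-\mathrm d^2/\mathrm dx^2+v$, let $\gamma$ be the bottom of its second band,
and let $\nu$ be its density of states measure. As $g\to\infty$, the $m$-th
band shrinks to the Dirichlet eigenvalue $(2\pi m)^2$ of $(0,\frac12)$. We can
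therefore fix $g$ with
\[
a:=3\beta<b:=2\alpha+\gamma .
\]
On the spectrum, $2\cos\big(\pi\nu((-\infty,E])\big)$ equals the Hill
discriminant, which is smooth in $E$. Hence $\nu([\alpha,\alpha+\eps])$ and
$\nu([\gamma,\gamma+\eps])$ are $O(\eps^{1/2})$ as $\eps\searrow0$.

Now take $d=3$, $c:=b-a$ and
\[
V_0(x):=v(x_1)+v(x_2)+v(x_3),\qquad u:=c\,\id_{[0,1)^3},\qquad
\rho:=\id_{[0,1]} .
\]
All hypotheses hold with $U=C_-=C_+=c$. By separation of variables, $(a,b)$ is
a gap of $\Sigma_0$ with $a,b\in\Sigma_0$. So $b$ is exceptional, and
\[
I:=[b,b+c/2]\subset(a,b+c)\subset\Int(\Sigma_0+[0,C_-]).
\]
The integrated density of states $N_0$ of $H_0$ is the distribution function of
$\nu*\nu*\nu$. If three points of $\supp\nu$ have their sum in $(a,b+\eps]$,
then one of them is at least $\gamma$. It then lies in $[\gamma,\gamma+\eps]$,
and the other two lie in $[\alpha,\alpha+\eps]$. Together with
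$H_0\le H\le H_0+c$ this gives
\begin{align*}
N(b+\eps)-N(b)&\le N_0(b+\eps)-N_0(a)\\
&\le3\,\nu([\gamma,\gamma+\eps])\,\nu([\alpha,\alpha+\eps])^2=O(\eps^{3/2}).
\end{align*}
But \eqref{eq:lower} on $I$ would imply $N(b+\eps)-N(b)\ge c_I\eps$ for all
small $\eps>0$.
\end{example}

\begin{thebibliography}{DGHKM}

\bibitem[AENSS]{AENSS}
M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker and G.~Stolz,
Moment analysis for localization in random Schr\"odinger operators,
\emph{Invent. Math.} \textbf{163} (2006), 343--413.

\bibitem[BS]{BS}
M.~Sh.~Birman and M.~Z.~Solomyak,
Remarks on the spectral shift function,
\emph{J. Soviet Math.} \textbf{3} (1975), 408--419.

\bibitem[CGK]{CGK}
J.-M.~Combes, F.~Germinet and A.~Klein,
Poisson statistics for eigenvalues of continuum random Schr\"odinger operators,
\emph{Anal. PDE} \textbf{3} (2010), 49--80.

\bibitem[CH1]{CH94}
J.-M.~Combes and P.~D.~Hislop,
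Localization for some continuous, random Hamiltonians in $d$-dimensions,
\emph{J. Funct. Anal.} \textbf{124} (1994), 149--180.

\bibitem[CH2]{CH20}
J.-M.~Combes and P.~D.~Hislop,
Some remarks on spectral averaging and the local density of states for random
Schr\"odinger operators on $L^2(\R^d)$, arXiv:2010.02679.

\bibitem[CHK1]{CHK07a}
J.-M.~Combes, P.~D.~Hislop and F.~Klopp,
An optimal Wegner estimate and its application to the global continuity of the
integrated density of states for random Schr\"odinger operators,
\emph{Duke Math. J.} \textbf{140} (2007), 469--498.

\bibitem[CHK2]{CHK07b}
J.-M.~Combes, P.~D.~Hislop and F.~Klopp,
Some new estimates on the spectral shift function associated with random
Schr\"odinger operators, in: \emph{Probability and mathematical physics},
CRM Proc. Lecture Notes \textbf{42}, Amer. Math. Soc., 2007, 85--95.

\bibitem[dFG]{dFG}
D.~G.~de~Figueiredo and J.-P.~Gossez,
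Strict monotonicity of eigenvalues and unique continuation,
\emph{Comm. Partial Differential Equations} \textbf{17} (1992), 339--346.

\bibitem[DH]{DH}
P.~A.~Deift and R.~Hempel,
On the existence of eigenvalues of the Schr\"odinger operator $H-\lambda W$ in
a gap of $\sigma(H)$, \emph{Comm. Math. Phys.} \textbf{103} (1986), 461--490.

\bibitem[DGHKM]{DGHKM}
A.~Dietlein, M.~Gebert, P.~D.~Hislop, A.~Klein and P.~M\"uller,
A bound on the averaged spectral shift function and a lower bound on the
density of states for random Schr\"odinger operators on $\R^d$,
\emph{Int. Math. Res. Not.} (2018), 6673--6697; arXiv:1606.01579.

\bibitem[DIM]{DIM}
S.~Doi, A.~Iwatsuka and T.~Mine,
The uniqueness of the integrated density of states for the Schr\"odinger
operators with magnetic fields, \emph{Math. Z.} \textbf{237} (2001), 335--371.

\bibitem[G]{Geb}
M.~Gebert,
A lower Wegner estimate and bounds on the spectral shift function for continuum
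random Schr\"odinger operators, arXiv:1807.10060.

\bibitem[HM]{HM}
P.~D.~Hislop and P.~M\"uller,
A lower bound for the density of states of the lattice Anderson model,
\emph{Proc. Amer. Math. Soc.} \textbf{136} (2008), 2887--2893.

\bibitem[JK]{JK}
D.~Jerison and C.~E.~Kenig,
Unique continuation and absence of positive eigenvalues for Schr\"odinger
operators, \emph{Ann. of Math.} \textbf{121} (1985), 463--494.

\bibitem[J]{Jes}
F.~Jeske,
\emph{\"Uber lokale Positivit\"at der Zustandsdichte zuf\"alliger
Schr\"odinger-Operatoren}, PhD thesis, Ruhr-Universit\"at Bochum, 1992.

\bibitem[Ka]{Kato}
T.~Kato,
\emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[Ki]{Kir}
W.~Kirsch,
Small perturbations and the eigenvalues of the Laplacian on large bounded
domains, \emph{Proc. Amer. Math. Soc.} \textbf{101} (1987), 509--512.

\bibitem[KSS]{KSS}
W.~Kirsch, P.~Stollmann and G.~Stolz,
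Localization for random perturbations of periodic Schr\"odinger operators,
\emph{Random Oper. Stochastic Equations} \textbf{6} (1998), 241--268.

\bibitem[RS]{RS}
M.~Reed and B.~Simon,
\emph{Methods of modern mathematical physics IV: Analysis of operators},
Academic Press, 1978.

\bibitem[W]{Weg}
F.~Wegner,
Bounds on the density of states in disordered systems,
\emph{Z. Phys. B} \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
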